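\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Homeo}{\operatorname{Homeo}}

\begin{document}

\title{Graph characteristic classes of manifold bundles via local pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rational characteristic classes that Lie graph homology assigns to a bundle of closed oriented topological manifolds. In every loop order, graph homology classes of positive degree give zero, and trivalent graphs give generalized Miller--Morita--Mumford classes. This solves a problem raised by Naef and Stoll, who treated one-loop graphs and simply connected fibers. It also determines all stable relations among these classes for smooth bundles with fiber $\#^g S^q\times S^q$, $q\geq 3$. The proof makes the intersection pairing and its inverse local along a long neck around a section, and then compares the bundle with a spherical fibration.
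\end{abstract}

\maketitle

\section{Introduction}

In this article, we show that on a bundle of closed oriented manifolds, every characteristic class coming from Lie graph homology is a linear combination of generalized Miller--Morita--Mumford classes, and we give the formula. The graphs may have any number of loops and legs, the bundle need only be topological, and the base and fiber may have any fundamental group.

The classes in question are defined for any oriented fibration $\pi\colon X\to B$ whose fiber satisfies rational Poincar\'e duality of dimension $n$. Let $\G^n(\ell,r)$ be the complex of Lie graphs with $\ell$ loops and $r$ legs, graded so that trivalent graphs have degree zero. Given $\gamma\in H_k(\G^n(\ell,r))$ and $x_1,\dots,x_r\in H^*(X)$, Kontsevich's construction \cite{Ko94}, applied to a cyclic $C_\infty$-model of $\pi$, produces a class
\[ \kappa(\gamma;x_1,\dots,x_r)\in H^{\,n(\ell-1)-k+|x_1|+\dots+|x_r|}(B). \]
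The version for fibrations is due to Matsuyuki \cite{Ma} and, with legs, to Berglund, in work announced in \cite[\S1.2.1]{NS}.

There are very many such classes. For $n$ even and $r=0$ the graph homology is $H_*(\Out(F_\ell))$, which grows faster than exponentially with $\ell$ \cite{BV}. Let $W_{g,1}$ be the complement of a disc in $\#^gS^q\times S^q$, where $q\geq 3$. Berglund and Madsen \cite{BM} found Lie graph homology among the free generators of the stable cohomology of the classifying spaces of self-equivalences and of block diffeomorphisms of $W_{g,1}$. As reported in \cite{NS}, their classes are instances of $\kappa$. The stable cohomology of $B\Diff_\partial(W_{g,1})$ is far smaller \cite{GRW14}, so the classes must satisfy many relations on fiber bundles. Naef and Stoll \cite[\S1.2.1]{NS} raise the problem of finding these relations, and solve it for $\ell=1$.

Our solution for all $\ell$ has two parts:
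\begin{enumerate}
\item a \emph{density} $c_\gamma\in H^*(X)$, defined for every fibration as above, from which $\kappa$ is recovered by integration along the fiber, and
\item for a bundle with a section, a finite model in which the higher products, the pairing and the inverse of the pairing are all local with respect to the distance from the section.
\end{enumerate}

Part (1) is formal. We encode a pairing and its higher homotopies as a cocycle in a free Lie algebra, following Stasheff \cite{St} and Hamilton--Lazarev \cite{HL}, and we work simplex by simplex over the base. This occupies Sections~\ref{sec:models}, \ref{sec:pairings} and~\ref{sec:classes}. We prove there that all cyclic models give the same classes, so our results do not depend on unpublished constructions.

The idea behind (2) is taken from Rivera and Takeda \cite{RT}. On a fine triangulation, they lift the intersection pairing to a coherent system of homotopies supported near the diagonal, and they identify string topology operations by keeping track of supports. Local $C_\infty$-structures go back to Sullivan's appendix to \cite{TZ}; see also \cite{CG}. A topological bundle need not have a fiberwise triangulation, so we subdivide in one direction only, by stretching a sphere around the section into a long neck. A connected graph of fixed size, with one leg at the section, cannot reach the far end of the neck. We may therefore replace everything beyond the neck by a disc. This gives the following statement, made precise in Theorem~\ref{thm:comparison}.

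\begin{theorem}
Let $s$ be a section of an oriented bundle of closed connected topological manifolds of dimension $n\geq2$. The restriction of the density $c_\gamma$ to $s$ does not change when the bundle is replaced by the fiberwise one-point compactification of a Euclidean neighborhood of $s$.
\end{theorem}

This spherical fibration has a model without higher products. Moreover, a class on the total space is detected by its restrictions to sections of pullback bundles. A similar reduction to a neighborhood of the diagonal appears in Becker and Schultz's work on the transfer \cite{BS}. We arrive at our main result.

\begin{theorem}\label{thm:main}
Let $\pi\colon E\to B$ be an oriented fiber bundle over a CW complex, whose fiber is a closed connected topological manifold of dimension $n\geq 2$. Let $e\in H^n(E)$ be the Euler class of the vertical tangent microbundle, and let $x_1,\dots,x_r\in H^*(E)$. Suppose that $2\ell-2+r>0$.
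\begin{enumerate}
\item If $\gamma\in H_k(\G^n(\ell,r))$ with $k>0$, then $\kappa(\gamma;x_1,\dots,x_r)=0$.
\item For the trivalent graph $T_{\ell,r}$, which spans $H_0(\G^n(\ell,r))$, we have
\[ \kappa(T_{\ell,r};x_1,\dots,x_r)=\pi_!(e^\ell x_1\cdots x_r). \]
\end{enumerate}
\end{theorem}

In Corollary~\ref{cor:relations} we deduce a complete set of relations among the graph classes in the stable cohomology of $B\Diff_\partial(W_{g,1})$. In particular, all of $H_{>0}(\Out(F_\ell))$ dies there, and it dies already on $B\Homeo_\partial(W_{g,1})$.

The substance of the theorem is (1). Part (2) is the expected formula, and the link between trivalent graphs and the Miller--Morita--Mumford classes of surface bundles is due to Kawazumi and Morita \cite{KM}. For simply connected fibers, and under a finiteness hypothesis on the base, Naef and Stoll prove (1) for $\ell=1$. They deduce it for classes assembled from a one-loop class of positive degree, such as the Morita classes. Their proof uses the Dwyer--Weiss--Williams index theorem and topological Hochschild homology. They also treat directed one-loop graphs for fibers with boundary, which we do not consider.

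\subsection*{Notation and conventions}
All (co)homology has rational coefficients, and the Koszul sign rule is in force. Complexes are graded cohomologically and may be unbounded, except that graph complexes are graded homologically. We fix $n\geq 2$. A \emph{Poincar\'e fibration} is a fibration $\pi\colon X\to B$ whose fibers $M$ are connected and have $H^*(M)$ a finite-dimensional Poincar\'e duality algebra of formal dimension $n$, together with a trivialization of the local system $H^n(M)$.

Unless stated otherwise, $B$ is a finite simplicial complex with ordered vertices. This suffices both to define and to compute characteristic classes, because the rational cohomology of a CW complex is the limit of the cohomology of its finite subcomplexes.

\section{Modeling fibrations}\label{sec:models}
We set up finite $C_\infty$-models over a base with arbitrary fundamental group. The material is standard, and the approach goes back to Halperin's local systems \cite{Ha}.

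\subsection{Modules over the base}
Let $\Omega_\sigma$ be the algebra of rational polynomial forms on a simplex $\sigma$ of $B$. A \emph{module} $P$ consists of a dg $\Omega_\sigma$-module $P(\sigma)$ for each $\sigma$, with compatible restriction maps to faces. An \emph{algebra} consists likewise of commutative dg $\Omega_\sigma$-algebras. Tensor products and quasi-isomorphisms are defined simplex by simplex. We write $\Hom(P,Q)$ for the complex of compatible families of linear maps, and $\Gamma P=\Hom(\Omega,P)$. Thus $H^*(\Gamma\Omega)=H^*(B)$.

\begin{definition}
A module $P$ is
\begin{itemize}
\item \emph{flasque} if each map $P(\sigma)\to P(\partial\sigma):=\lim_{\tau\subsetneq\sigma}P(\tau)$ is onto,
\item \emph{cofibrant} if each $P(\sigma)$ is a retract of a semifree module, and \emph{good} if it is flasque and cofibrant,
\item \emph{finite} if each $P(\sigma)$ is a retract of a finitely generated semifree module and the maps $\Omega_\tau\otimes_{\Omega_\sigma}P(\sigma)\to P(\tau)$ are isomorphisms, and
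\item \emph{minimal} if it is finite and each $P(\sigma)$ is isomorphic to the tensor product of $\Omega_\sigma$ with a graded vector space.
\end{itemize}
\end{definition}

Finite modules are good, and they are closed under tensor products, duals and direct summands. The dg ideal $\Omega^{>0}$ is nilpotent, and we put $\overline P=P/\Omega^{>0}P$. If $P$ is finite, then $P(\sigma)$ is homotopy equivalent to $\Omega_\sigma\otimes H^*(P(\sigma))$, so there is a natural isomorphism
\begin{equation}\label{eq:reduction}
H^*(\overline P(\sigma))\cong\Omega^0_\sigma\otimes H^*(P(\sigma)).
\end{equation}
If $P$ is minimal, then $\overline P$ has zero differential.

\begin{proposition}\label{prop:modules}
\begin{enumerate}
\item For $P$ cofibrant and $Q$ flasque, $\Hom(P,Q)$ preserves quasi-isomorphisms in each variable. Hence a quasi-isomorphism of good modules is a homotopy equivalence.
\item A quasi-isomorphism of minimal modules is an isomorphism.
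\item If $Q$ is flasque and $\sigma\mapsto H^*(Q(\sigma))$ is a finite-dimensional local system, then $Q$ receives a quasi-isomorphism from a minimal module.
\item Every flasque algebra $A$ receives a functorial quasi-isomorphism from a good algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Filter by skeleta of $B$. The graded pieces are products of the complexes $\Hom_{\Omega_\sigma}(P(\sigma),Q(\sigma,\partial\sigma))$, where $Q(\sigma,\partial\sigma)$ is the kernel of $Q(\sigma)\to Q(\partial\sigma)$. This gives the claim for the first variable. For the second, induct on $\dim B$: the case $P=\Omega$ over $\partial\sigma$ shows that $Q(\partial\sigma)$, and hence $Q(\sigma,\partial\sigma)$, preserves quasi-isomorphisms.

(2) By \eqref{eq:reduction}, the map is invertible modulo a nilpotent ideal.

(3) Suppose that $f\colon P\to Q$ is constructed over a subcomplex containing $\partial\sigma$. Over the closed simplex $\sigma$, a choice of cocycles gives a quasi-isomorphism $f'\colon P'=\Omega\otimes H^*(Q(\sigma))\to Q$. By (1) and (2), over $\partial\sigma$ there is an isomorphism $g\colon P'\to P$ with $fg$ homotopic to $f'$. The homotopy extends over $\sigma$ because $Q$ is flasque. After changing $f'$ by its boundary we have $fg=f'$ over $\partial\sigma$, and we glue along $g$.

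(4) Define $\widetilde A(\sigma)$ inductively, by factoring $\Omega_\sigma\to A(\sigma)\times_{A(\partial\sigma)}\widetilde A(\partial\sigma)$ functorially as a semifree extension followed by a surjective quasi-isomorphism.
\end{proof}

\subsection{\texorpdfstring{$C_\infty$}{C-infinity}-models}
A $C_\infty$-structure on a module consists of $\Omega$-multilinear operations $\mu_m$, for $m\geq2$, satisfying the usual identities. We use two standard facts. First, the tree formulas transfer an algebra structure along a homotopy equivalence of modules, and give a $C_\infty$-quasi-isomorphism to the original algebra \cite{CG}. Second, a $C_\infty$-morphism out of a finite $C_\infty$-algebra lifts, up to homotopy, along any $C_\infty$-quasi-isomorphism of flasque $C_\infty$-algebras. This is the Goldman--Millson theorem \cite{DR} for the convolution $L_\infty$-algebras filtered by arity, whose graded pieces are quasi-isomorphic by Proposition~\ref{prop:modules}(1).

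For a fibration $X\to B$, let $A_X(\sigma)$ be the algebra of polynomial forms on the simplicial set $\sigma\times_{\operatorname{Sing}B}\operatorname{Sing}X$. This is a flasque algebra with $H^*(\Gamma A_X)=H^*(X)$, and $H^*(A_X(\sigma))$ is the cohomology of a fiber.

\begin{definition}
A \emph{model} of a Poincar\'e fibration $X\to B$ is a finite $C_\infty$-algebra $R$ with a $C_\infty$-quasi-isomorphism $R\to A_X$.
\end{definition}

We identify $H^*(\Gamma R)$ with $H^*(X)$. Minimal models exist by Proposition~\ref{prop:modules} and homotopy transfer. By the lifting property, a zigzag of quasi-isomorphisms through flasque algebras is enough to make $R$ a model, and any two minimal models are $C_\infty$-isomorphic, compatibly with their maps to $A_X$ up to homotopy. Models pull back along order-preserving simplicial maps by extension of scalars.

\section{Coherent pairings on \texorpdfstring{$C_\infty$}{C-infinity}-algebras}\label{sec:pairings}
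In this section, we consider pairings that are cyclically invariant up to coherent homotopy. Over a field, the results are essentially those of \cite{St,HL}. We include proofs because we need them over $B$, and because the shape of the formulas will matter.

Let $R$ be a finite module, let $V=(R[1])^\vee$, and let $L=\prod_{m\geq1}L_m$ be the completed free Lie algebra on $V$. A $C_\infty$-structure on $R$ is a continuous square-zero derivation $\delta=d+\delta_2+\delta_3+\cdots$ of $L$, where $d$ is the internal differential and $\delta_m$ is dual to $\mu_m$. Sections of $L_1$ are linear functionals on $R$, and sections of $L_2$ are graded symmetric bilinear forms. We normalize signs so that $\delta_2\xi$ is the form $\xi\mu_2$.

\begin{definition}
A \emph{coherent pairing} on $(R,\delta)$ is a $\delta$-cocycle $\omega=\omega_2+\omega_3+\cdots$ in $\Gamma L_{\geq2}$ such that $\omega_2$ is a perfect pairing $\langle-,-\rangle\colon R\otimes R\to\Omega$ of degree $-n$. We denote its inverse by $\theta\in\Gamma(R\otimes R)$. The pairing is \emph{cyclic} if $\omega=\omega_2$.

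An \emph{oriented model} of a Poincar\'e fibration is a model with a coherent pairing that induces the intersection form on the cohomology of each fiber. It is a \emph{cyclic model} if the pairing is cyclic.
\end{definition}

When $\omega=\omega_2$, the equation $\delta\omega=0$ says that the pairing is a chain map and that the tensors $\langle\mu_m(-,\dots,-),-\rangle$ are cyclically symmetric. This is the usual notion of a cyclic $C_\infty$-algebra. Coherent pairings also make sense after extending scalars from $\Omega$ to any algebra.

\subsection{Existence and uniqueness}
Let $R$ be a model. The skeletal spectral sequence gives $H^{-n}\Hom(R,\Omega)=H^0(B;H_n(M))$. Let $\xi\colon R\to\Omega$ be a cocycle representing the orientation. For minimal $R$ it is the projection onto the generators of top degree, so on cohomology $\xi$ induces integration along the fiber $\pi_!$.

\begin{proposition}\label{prop:unique}
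Every cocycle $\omega\in\Gamma L_{\geq2}$ that induces the intersection form on the fibers is cohomologous in $\Gamma L_{\geq2}$ to $\delta\xi$. In particular, in an oriented model $\langle x,y\rangle=\pi_!(xy)$ for $x,y\in H^*(X)$. Every minimal model is oriented by $\delta\xi$.
\end{proposition}

\begin{proof}
The bar construction $\bigoplus_{m\geq1}R[1]^{\otimes m}$ is a cofibrant module. It is acyclic, because over each simplex the first page of its length filtration is the bar complex of the unital algebra $H^*(M)$. By the Poincar\'e--Birkhoff--Witt theorem, $\Gamma L$ is a direct summand of the complex of maps from the bar construction to $\Omega$. So $\Gamma L$ is acyclic by Proposition~\ref{prop:modules}(1).

Hence $\omega=\delta(\xi'+\beta)$, where $\beta\in\Gamma L_{\geq2}$ and $\xi'$ is a closed functional of degree $-n$. The form induced on $H^*(M)$ is $\xi'(xy)$, so $\xi'$ represents the orientation. Write $\xi'=\xi+d\eta$. Then $\delta\xi'-\delta\xi=-\delta(\delta\eta-d\eta)$, and $\delta\eta-d\eta\in\Gamma L_{\geq2}$. The last assertion follows from Proposition~\ref{prop:modules}(2).
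\end{proof}

\begin{proposition}\label{prop:darboux}
To each coherent pairing $\omega$ one can assign an automorphism $\phi$ of $L$, with linear part the identity, such that $\phi\omega=\omega_2$. Each Taylor coefficient of $\phi^{\pm1}$ of arity at least two is a universal finite linear combination of contractions, along connected graphs, of $\theta$ and the $\omega_m$ with $m\geq3$. The automorphism $\phi$ does not change when $\omega$ is multiplied by an invertible constant, and it is the identity when $\omega$ is cyclic.
\end{proposition}

\begin{proof}
Suppose that $\omega=\omega_2+\omega_m+\cdots$ with $m\geq3$. The Dynkin--Specht--Wever formula gives a natural section of the bracket $V\otimes L_{m-1}\to L_m$. Apply it to $-\omega_m$ and contract the first factor with $\theta$. The result is a map $V\to L_{m-1}$, which extends to a derivation $Y$ of degree zero with $Y\omega_2=-\omega_m$. Then $e^Y\omega-\omega_2$ lies in $L_{\geq m+1}$. Iterate, and let $\phi$ be the convergent composite.
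\end{proof}

We call $(R,\phi\delta\phi^{-1},\omega_2)$ the \emph{cyclic replacement} of $(R,\delta,\omega)$. It has the same underlying dg module, and its formation commutes with linear isomorphisms and extension of scalars. In particular, cyclic models exist.

\subsection{Concordance}
Two structures $(\delta,\omega)$ on a finite module $R$ are \emph{directly concordant} if they are the values at $t=0,1$ of a structure on the dg module $R[t,dt]$ over $\Omega[t,dt]$. \emph{Concordance} is the equivalence relation that this generates. There are two basic examples.
\begin{enumerate}
\item[(a)] Structures related by an automorphism $e^Y$ of $L$ whose linear part is the identity are concordant, by means of $e^{tY}$.
\item[(b)] Let $\beta\in\Gamma L_{\geq2}$, and suppose that $d\beta_2$ has coefficients in a nilpotent ideal. Then $\omega$ and $\omega+\delta\beta$ are concordant, by means of $\omega+\delta(t\beta)$.
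\end{enumerate}

\begin{proposition}\label{prop:concordance}
\begin{enumerate}
\item Every oriented model is concordant to an orthogonal sum $H\oplus K$, where $H$ is a minimal oriented model, $K$ is contractible, and the tensors $\mu_m$ for $m\geq2$ and $\omega_m$ for $m\geq3$ involve only $H$.
\item Any two minimal oriented models become concordant after a linear isomorphism that induces the identity of $H^*(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a quasi-isomorphism $H\to R$ from a minimal module. The pairing is perfect on $H$ by Proposition~\ref{prop:modules}(2). Thus $R=H\oplus K$, where the orthogonal complement $K$ is contractible.

Suppose that $\delta_2,\dots,\delta_{m-1}$ involve only $H$. By $\delta^2=0$, the part of $\delta_m$ with an input or output in $K$ is $d$-closed. It lies in a contractible complex, so conjugation by some $e^Y$, with $Y$ of arity $m$, removes it. The composite of these automorphisms converges, so by (a) we may assume that all $\delta_m$ involve only $H$.

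The part of $\omega-\omega_2$ with an input in $K$ is now a cocycle. It lies in a subcomplex of $\Gamma L_{\geq3}$ that is complete and has contractible graded pieces. It is therefore exact in $\Gamma L_{\geq3}$, and (b) removes it.

(2) The two models are $C_\infty$-isomorphic. After a linear isomorphism and (a), they have the same $\delta$. By Proposition~\ref{prop:unique} their pairings then differ by some $\delta\beta$. Minimality implies that $d\beta_2$ has coefficients in $\Omega^{>0}$, so (b) applies.
\end{proof}

\section{Graph classes and their densities}\label{sec:classes}
We recall the graph classes, and express each of them as the fiber integral of a class on the total space.

\subsection{The Lie graph complex}
Let $2\ell-2+r>0$. The complex $\G^n(\ell,r)$ is spanned by connected graphs with first Betti number $\ell$, with $r$ numbered legs, and with vertices of valence at least three. Each vertex is labeled by the dual of the cyclic Lie operad, and each graph has an orientation whose type depends on the parity of $n$. The degree of a graph is $k=\sum_v(\operatorname{val}(v)-3)$, and the differential splits vertices.

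Its homology is that of the group of homotopy classes of self-equivalences of such a graph, relative to the ends of the legs, with coefficients in $\det(H_1)^{\otimes n}$; see \cite{Ko93,CV,CKV,LV}. In particular, $H_0$ is spanned by any trivalent graph. We let $T_{\ell,r}$ be a trivalent graph with $\ell$ edges that are loops, so that removing these edges leaves a tree.

Let $R$ be a finite $C_\infty$-algebra with a cyclic pairing. Place $\langle\mu_{m-1}(-,\dots,-),-\rangle$ at each $m$-valent vertex of a graph, place $\theta$ on each edge, and contract. This defines a chain map \cite{Ko94,GK}
\[ \G^n(\ell,r)\to\Hom(R^{\otimes r},\Omega),\qquad \gamma\mapsto Z_\gamma, \]
where $Z_\gamma$ has degree $n(\ell-1)-k$. Indeed, $\theta$ is closed, and the $C_\infty$-relations express the differential of a vertex tensor as the sum over its splittings. For a coherent pairing, we define $Z_\gamma$ using the cyclic replacement.

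Given an oriented model $R$, a cycle $\gamma$, and cocycles $x_i\in\Gamma R$, the \emph{graph class} is
\[ \kappa(\gamma;x_1,\dots,x_r)=[Z_\gamma(x_1,\dots,x_r)]\in H^*(B). \]

\subsection{Densities}
\begin{definition}\label{def:density}
Let $\gamma\in\G^n(\ell,r)$ be a cycle. Its \emph{density} is the following cocycle $c_\gamma\in\Gamma R$.
\begin{enumerate}
\item If $r\geq1$, it depends on cocycles $x_1,\dots,x_{r-1}$, and is defined by
\[ \langle c_\gamma,-\rangle=Z_\gamma(x_1,\dots,x_{r-1},-). \]
\item If $r=0$, extend scalars to the square-zero extension $\Omega\oplus R[n]$. The identity of $R$ gives a closed functional $\iota\colon R\to R[n]$ of degree $-n$, and $\omega+\delta\iota$ is a coherent pairing over this algebra. We let $c_\gamma$ be the $R[n]$-component of $Z_\gamma$ for this pairing.
\end{enumerate}
\end{definition}

In the second case, $c_\gamma$ is the derivative of $Z_\gamma$ with respect to the orientation functional.

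\begin{proposition}\label{prop:density}
The classes $\kappa(\gamma;x_1,\dots,x_r)\in H^*(B)$ and $c_\gamma\in H^*(X)$ do not depend on the oriented model, and are natural under pullback of fibrations. They satisfy
\[ \kappa(\gamma;x_1,\dots,x_r)=\pi_!(c_\gamma x_r)\quad\text{if }r\geq1,\qquad (1-\ell)\,\kappa(\gamma)=\pi_!(c_\gamma)\quad\text{if }r=0. \]
\end{proposition}

\begin{proof}
Both constructions commute with linear isomorphisms and extension of scalars. A direct concordance therefore gives cocycles in $(\Gamma\Omega)[t,dt]$ and $(\Gamma R)[t,dt]$, whose values at $0$ and $1$ are cohomologous.

For a sum $H\oplus K$ as in Proposition~\ref{prop:concordance}, choose the $x_i$ in $\Gamma H$. Then $Z_\gamma$ is computed in $H$, and so is $c_\gamma$ when $r\geq1$. When $r=0$, extension of scalars along $\Omega\oplus R[n]\to\Omega\oplus H[n]$ shows that the $H$-component of $c_\gamma$ is the density computed in $H$. This proves independence of the model. Naturality follows for order-preserving simplicial maps. It then follows for all maps by simplicial approximation, after a suitable ordering of the source.

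The formula for $r\geq1$ follows from Proposition~\ref{prop:unique}. For $r=0$, the functional $\xi$ defines an algebra map $\Omega\oplus R[n]\to\Omega[\epsilon]/(\epsilon^2)$ taking $\iota$ to $\epsilon\xi$. So the graph class of $\omega+\epsilon\,\delta\xi$ is $\kappa(\gamma)+\epsilon\,\pi_!(c_\gamma)$. By Proposition~\ref{prop:unique} and (b), this pairing is concordant to $(1+\epsilon)\omega$. Passing from $\omega$ to $(1+\epsilon)\omega$ multiplies each vertex tensor by $1+\epsilon$, and divides $\theta$ by $1+\epsilon$. It therefore multiplies $Z_\gamma$ by $(1+\epsilon)^{1-\ell}$.
\end{proof}

\section{Local pairings along a neck}\label{sec:neck}
We now build local oriented models for a fibration with a section that can be cut out of the fibers. We work in parallel with a spherical fibration that agrees with it near the section.

\begin{definition}\label{def:complement}
A \emph{complement} for a section $s$ of a Poincar\'e fibration $X\to B$ is a homotopy pushout square of fibrations over $B$
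\[ \xymatrix{ S\ar[r]\ar[d] & C\ar[d]\\ D\ar[r] & X } \]
in which $D$ has contractible fibers, $D\to X$ represents $s$, the fibers of $S$ are homotopy equivalent to $S^{n-1}$, and the fibers $C_b$ of $C$ satisfy $H^n(C_b)=0$.
\end{definition}

Fix a complement. By excision, $H^*(M,C_b)$ is $\Q$ in degree $n$. The long exact sequence then gives $H^n(M,C_b)\cong H^n(M)$ and $H^*(C_b)\cong H^{<n}(M)$, and shows that $H^{>0}(C_b)\to H^{>0}(S^{n-1})$ is zero. In particular $S$ is oriented.

Let $\pi'\colon X'\to B$ be the fiberwise homotopy pushout obtained by replacing $C$ with a second copy of $D$. It is an oriented fibration with fiber $S^n$, and the first copy of $D$ gives a section $s'$ with a complement. Each construction below is applied to both $X$ and $X'$, and a prime refers to $X'$.

\subsection{Stretching the neck}
Replace $A_D\to A_S\leftarrow A_C$ by a diagram of good algebras, keeping the notation. For $N\geq3$, let $A$ be the algebra of tuples
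\[ (a_D,f_1,\dots,f_N,a_C),\qquad a_D\in A_D,\quad f_i\in A_S[t,dt],\quad a_C\in A_C, \]
such that $f_1(0)=a_D|_S$, $f_i(1)=f_{i+1}(0)$ and $f_N(1)=a_C|_S$. This is a homotopy pullback, so it is connected to $A_X$ by quasi-isomorphisms of flasque algebras.

As a graded module, $A=A_1\oplus\dots\oplus A_{2N}$, with the following summands. Entries that are not mentioned are zero.
\begin{itemize}
\item $A_1$ consists of the tuples with entries $a_D$ and $f_1$.
\item $A_{2i-1}$, for $2\leq i\leq N$, consists of the tuples with the single entry $f_i$.
\item $A_{2i}$, for $1\leq i<N$, consists of the tuples with $f_i=ta$ and $f_{i+1}=(1-t)a$, where $a\in A_S$.
\item $A_{2N}$ consists of the tuples with entries $a_C$ and $f_N=t\,a_C|_S$.
\end{itemize}
These correspond to an open disc, open annuli, the spheres between them, and the rest of the fiber. We call the index $j$ of $A_j$ its \emph{position}. The \emph{closure} $\bar\jmath$ is $\{j\}$ for $j$ even, and $\{j-1,j,j+1\}\cap[1,2N]$ for $j$ odd.

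The differential is $d_0+d_1$. Here $d_0$ preserves positions, while $d_1$ vanishes in odd positions and maps $A_{2i}$ to the adjacent odd positions. Each $(A_j,d_0)$ is a good module. In the four cases above, its cohomology over a simplex is, respectively,
\[ H^*(D^n,S^{n-1}),\qquad H^{*-1}(S^{n-1}),\qquad H^*(S^{n-1}),\qquad H^*(C_b). \]
Choose a minimal module $R_j$ and a homotopy equivalence between $R_j$ and $(A_j,d_0)$. For $j<2N$, make the same choices for $X$ and $X'$.

\begin{proposition}\label{prop:neck}
The graded module $R=R_1\oplus\dots\oplus R_{2N}$ is a model of $X$ in such a way that the $R_j$-components of $d$ and of all $\mu_m$ depend only on the components of their inputs with positions in $\bar\jmath$. For $j\leq2N-2$ these components are the same for $R$ and $R'$. For $1\leq i<N$, the quotient $R_1\oplus\dots\oplus R_{2i}$ is quasi-isomorphic to $A_D$, and the projection onto it induces $s^*\colon H^*(X)\to H^*(B)$.
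\end{proposition}

\begin{proof}
Let $f_0\colon R\to A$, $g_0\colon A\to R$ and $h_0\colon A\to A$ be the direct sums of the chosen maps and homotopies. Since $d_1h_0d_1=0$, the perturbation lemma \cite{Cr} applies to $d_1$. It adds $g_0d_1f_0$ to the differential of $R$, which remains a finite module. It gives quasi-isomorphisms $f=f_0+h_0d_1f_0$ and $g=g_0+g_0d_1h_0$, and a homotopy $h=h_0+h_0d_1h_0$ between $fg$ and the identity. Transfer the product of $A$ along these data.

The sum of the $A_l$ with $l\notin\bar\jmath$ is a dg ideal, being the kernel of restriction to a closed part of the neck. The maps $f$, $g$ and $h$ preserve the sum of these positions. So the tree formulas descend to the quotient, and this quotient does not involve $C$ when $j\leq 2N-2$. They descend in the same way to the quotient $A_1\oplus\dots\oplus A_{2i}$, which is the algebra of tuples $(a_D,f_1,\dots,f_i)$. This algebra projects quasi-isomorphically to $A_D$.
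\end{proof}

\subsection{Locality}
By a \emph{tensor} we mean a section of $R^{\otimes a}\otimes(R^\vee)^{\otimes b}$ with $a+b\geq1$. Its components are indexed by tuples of positions.

\begin{definition}
Suppose that for each $N$ we are given a tensor $T$ on $R$ and a tensor $T'$ of the same type on $R'$. We say that $T$ is \emph{local} if there is $\rho\geq1$, independent of $N$, such that
\begin{enumerate}
\item a component of $T$ or $T'$ vanishes if two of its positions differ by more than $\rho$, and
\item the components of $T$ and $T'$ whose positions are all at most $2N-\rho$ coincide.
\end{enumerate}
\end{definition}

By Proposition~\ref{prop:neck}, every $\mu_m$ is local.

\begin{proposition}\label{prop:closure}
Linear combinations and differentials of local tensors are local. So is the contraction of local tensors along a fixed connected graph, provided that at least one index remains free.
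\end{proposition}

\begin{proof}
The differential changes positions by at most one, and is the same for $R$ and $R'$ below position $2N-1$. This gives the first claim. Now contract $v$ tensors with a common constant $\rho$. By connectedness, all positions in a nonzero term lie within $v\rho$ of each other. If the free positions are at most $2N-(v+1)\rho$, then all positions in the term are at most $2N-\rho$, so the terms for $R$ and $R'$ coincide.
\end{proof}

\subsection{A pairing with a local inverse}
The components of $\delta\xi$ are local. However, its quadratic part need not be perfect, because $R$ is not minimal, and the inverse of a local pairing need not be local. The correction below is modeled on the passage from the symmetrized cup product of a subdivided interval to the Alexander--Whitney product.

\begin{theorem}\label{thm:local}
The models $R$ and $R'$ can be oriented in such a way that $\theta$ and all $\omega_m$ are local.
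\end{theorem}

\begin{proof}
We first describe the complex $\overline R=R/\Omega^{>0}R$. By \eqref{eq:reduction}, it has generators
\begin{align*}
1_i&\in\overline R_{2i}\quad(1\leq i\leq N), & a_i&\in\overline R_{2i-1}\quad(2\leq i\leq N),\\
v_i&\in\overline R_{2i}\quad(1\leq i<N), & u_i&\in\overline R_{2i-1}\quad(1\leq i\leq N),
\end{align*}
of degrees $|1_i|=0$, $|a_i|=1$, $|v_i|=n-1$ and $|u_i|=n$. There is one further summand $W\subset\overline R_{2N}$, which corresponds to the cohomology of $M$ in degrees strictly between $0$ and $n$. The differential of $\overline R$ consists of the connecting maps in the cohomology of the fiber. With suitable normalizations, it is
\[ d1_i=a_i-a_{i+1},\qquad dv_i=u_i-u_{i+1},\qquad da_i=du_i=0,\qquad dW=0, \]
where $a_1=a_{N+1}=0$. Moreover $\sum_i1_i$ represents the unit, and $\xi(u_i)=1$.

Since $\Omega^{>0}R_j$ is flasque, for $j<2N$ these generators lift to a global basis of the graded module $R_j$. We use the same lifts for $R'$. For degree reasons, $\xi$ takes the value $1$ on each $u_i$, and vanishes on the other basis elements and on $R_{2N}$. So $\xi$ is local.

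Call two positions \emph{adjacent} if both lie in the closure of one odd position. By Proposition~\ref{prop:neck}, the form $\xi\mu_2$ pairs only adjacent positions. Let $\beta$ be a graded symmetric form of degree $-n-1$ whose only nonzero entries, up to symmetry, are
\[ \beta(a_i,u_i)\quad(2\leq i\leq N),\qquad\text{and, if }n=2,\qquad\beta(v_{i-1},u_i)\quad(2\leq i<N). \]
These entries are elements of $\Gamma\Omega^0$. Put $\omega=\delta(\xi+\beta)$. Its quadratic part is $b=\xi\mu_2+d\beta$, and we write $\bar b$ for the reduction of $b$ modulo $\Omega^{>0}$.

The entry $\beta(a_i,u_i)$ contributes to $\bar b$ only on the pairs $(1_{i-1},u_i)$, $(1_i,u_i)$, $(a_i,v_{i-1})$ and $(a_i,v_i)$, with coefficients $\pm1$. The entry $\beta(v_{i-1},u_i)$ contributes only on $(v_{i-1},v_i)$, again with coefficient $\pm1$. So $\bar b$ still pairs only adjacent positions, and there is a unique choice of $\beta$ for which
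\[ \bar b(1_{i-1},u_i)=0\quad(2\leq i\leq N),\qquad \bar b(v_{i-1},v_i)=0\quad(2\leq i<N). \]
The second condition is automatic for $n>2$. Up to sign, the entries of this $\beta$ are entries of $\xi\mu_2$ at adjacent positions, so $\beta$ is local. By Proposition~\ref{prop:closure}, every $\omega_m$ is local.

The form $\bar b$ is a chain map inducing the intersection form on cohomology. Hence $\bar b(\sum_j1_j,u_i)=1$. By adjacency and the choice of $\beta$, this gives
\[ \bar b(1_j,u_i)=\delta_{ij}, \]
where $\delta_{ij}$ is the Kronecker symbol. Since $a_i=d(1_i+\dots+1_N)$, we obtain
\[ \bar b(a_i,v_l)=-\bar b(1_i+\dots+1_N,\,u_l-u_{l+1})=\delta_{i-1,l}. \]
Each $a_i$ is exact, so it is orthogonal to $W$ and to all $a_l$. The $v_l$ are mutually orthogonal: for $n>2$ this holds by degree, and for $n=2$ by adjacency, skew-symmetry and the choice of $\beta$. Finally, $v_l$ is orthogonal to $W$ for $l<N-1$, by adjacency. The remaining pairs, other than $(W,W)$ and $(v_{N-1},W)$, vanish for degree reasons.

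It follows that, modulo $\Omega^{>0}$, the graded summands
\[ \operatorname{span}(u_1,1_1),\qquad\operatorname{span}(v_{i-1},a_i,u_i,1_i)\quad(1<i<N),\qquad\operatorname{span}(v_{N-1},a_N,u_N)\oplus R_{2N} \]
are mutually orthogonal. The form $\bar b$ is perfect on each of them. This is immediate except for the last summand. There, $1_N$ pairs with $u_N$, and the matrix on $(a_N,W,v_{N-1})$ is block antitriangular, with the intersection form of $W$ as its middle block.

Write $b=b_0+b_1$, where $b_0$ is the block diagonal part for this decomposition, and regard both as maps from $R$ to its dual. Then $b_0$ is invertible, and $b_0^{-1}$ is local because each block occupies at most three consecutive positions. The form $b_1$ is local and has coefficients in $\Omega^{>0}$. Therefore $b$ is perfect, and
\[ b^{-1}=\sum_{j=0}^{\dim B}(-b_0^{-1}b_1)^j\,b_0^{-1} \]
is local by Proposition~\ref{prop:closure}.
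\end{proof}

\section{Computing the graph classes}
In this section, we compare the densities of $X$ and $X'$ along their sections, compute those of $X'$, and deduce the main theorem.

\subsection{Comparison}
\begin{theorem}\label{thm:comparison}
Let $s$ be a section of a Poincar\'e fibration $X\to B$ that has a complement, and let $\gamma\in\G^n(\ell,r)$ be a cycle. Let $c_\gamma\in H^*(X)$ be its density with inputs $x_1,\dots,x_{r-1}$, and let $c'_\gamma\in H^*(X')$ be its density with inputs $x_i'=\pi'^*s^*x_i$. There are no inputs if $r\leq1$. Then
\[ s^*c_\gamma=s'^*c'_\gamma\in H^*(B). \]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:density}, we may compute with the oriented models of Theorem~\ref{thm:local}, for any $N$. The classes $x_i$ and $x_i'$ have the same image in the cohomology of the common quotient $R_1\oplus\dots\oplus R_{2N-2}$. The projections onto this quotient are surjective on global sections. So we can choose representing cocycles that agree in positions at most $2N-2$. These are local tensors.

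By Propositions~\ref{prop:darboux} and~\ref{prop:closure}, the Taylor coefficients of $\phi^{\pm1}$ are local, and so are their differentials. The operations of the cyclic replacement are finite sums of composites of these tensors and the $\mu_m$, so they are local as well. For $r\geq1$, the cocycle $c_\gamma$ is obtained by contracting these operations, $\omega_2$, $\theta$ and the $x_i$ along finitely many connected graphs, with one free index. Hence $c_\gamma$ is local.

For $r=0$, regard the $R[n]$-component of a tensor over $\Omega\oplus R[n]$ as a tensor with one more output. The $R[n]$-components of $\omega+\delta\iota$ are the $\mu_m$. The $R[n]$-component of the inverse pairing is, up to sign, $\mu_2$ contracted with two copies of $\theta$. All these are local. Thus $c_\gamma$ is again a finite sum of connected contractions of local tensors with one free index, and is local.

For large $N$, the cocycles $c_\gamma$ and $c'_\gamma$ therefore have the same image in the quotient $R_1\oplus R_2$. By Proposition~\ref{prop:neck}, these images represent $s^*c_\gamma$ and $s'^*c'_\gamma$.
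\end{proof}

\subsection{Spherical fibrations}
Let $e(S)\in H^n(B)$ be the Euler class of $S$. Note that in a cyclic model the density of $T_{1,1}$ is $\mu_2(\theta)$.

\begin{proposition}\label{prop:sphere}
If $\gamma$ is a cycle of positive degree, then $c'_\gamma=0$ in $H^*(X')$, for all inputs. Moreover, $s'^*c'_{T_{1,1}}=e(S)$.
\end{proposition}

\begin{proof}
Let $u\in H^n(X')$ be the image of the Thom class in $H^n(D,S)$. Writing $e=e(S)$, we have $s'^*u=e$ and $u^2=eu$. Choose cocycles representing $u$ and $e$. If $n$ is odd, the free algebra $P=\Omega[u]$ maps quasi-isomorphically to $A_{X'}$. If $n$ is even, a primitive of $u^2-eu$ gives quasi-isomorphisms of flasque algebras
\[ P=\Omega[u]/(u^2-eu)\longleftarrow\Omega[u,z]\longrightarrow A_{X'},\qquad dz=u^2-eu. \]
In both cases $P$ has basis $1,u$. With the pairing $\xi(xy)$, where $\xi(1)=0$ and $\xi(u)=1$, it is a cyclic model with $\mu_m=0$ for $m\geq3$. The pairing $\omega+\delta\iota$ of Definition~\ref{def:density} is then cyclic too.

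A graph of positive degree has a vertex of valence at least four, so it evaluates to zero for both pairings. This proves the first claim. If $n$ is odd, then $\theta$ is antisymmetric, so $\mu_2(\theta)=0$, and also $e=0$. If $n$ is even, then $\theta=u\otimes1+1\otimes u-e\,(1\otimes1)$. Hence $\mu_2(\theta)=2u-e$, which restricts to $e$ along $s'$.
\end{proof}

\subsection{Manifold bundles}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $B$ is a finite simplicial complex. We claim that in $H^*(E)$ we have
\begin{equation}\label{eq:claim}
c_\gamma=0\quad\text{for $\gamma$ of positive degree},\qquad c_{T_{1,1}}=e.
\end{equation}
It suffices to check this after pulling back along an arbitrary map $f\colon B_1\to E$ from a finite simplicial complex. Such a map defines a section $s$ of the bundle $X=(\pi f)^*E$ over $B_1$. By naturality, $f^*c_\gamma$ is the restriction along $s$ of the corresponding density of $X$.

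The germ of $X$ along $s$ is the pullback of the vertical tangent microbundle. By Kister's theorem \cite{Ki}, $s$ is the zero section of an open $\mathbb R^n$-subbundle $D\subset X$. Put $S=D\smallsetminus s(B_1)$ and $C=X\smallsetminus s(B_1)$. These are fiber bundles, and $X$ is the union of the open sets $D$ and $C$, whose intersection is $S$. The fiber of $C$ is a connected noncompact $n$-manifold, so its $n$-th cohomology vanishes. Thus $s$ has a complement, with $e(S)=f^*e$. Theorem~\ref{thm:comparison} and Proposition~\ref{prop:sphere} now give \eqref{eq:claim}.

Part (1) follows from Proposition~\ref{prop:density}, since $r=0$ forces $\ell\geq2$. For part (2), use a cyclic model. Each loop of $T_{\ell,r}$ contributes $\mu_2(\theta)$, which represents $e$. The rest of the graph multiplies these $\ell$ classes with the $x_i$ and applies the pairing. By Proposition~\ref{prop:unique}, the result is $\pi_!(e^\ell x_1\cdots x_r)$.
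\end{proof}

\begin{remark}
The manifold structure was used only to produce complements. Part (1) therefore holds for any Poincar\'e fibration $X\to B$ such that the diagonal section of $X\times_BX\to X$ has a complement. In other words, graph classes of positive degree obstruct fiberwise Poincar\'e embeddings of the diagonal.
\end{remark}

\subsection{The stable relations}
Let $n=2q\geq6$. Capping off the boundary turns the universal bundle over $B\Diff_\partial(W_{g,1})$ into a bundle $\pi$ of closed manifolds. Galatius and Randal-Williams \cite{GRW14,GRW18} proved the following: in a range of degrees tending to infinity with $g$, the ring $H^*(B\Diff_\partial(W_{g,1}))$ is polynomial on the classes $\pi_!(c)$, where $c$ runs over the monomials of degree greater than $2q$ in $e$ and the Pontryagin classes $p_i$ with $q/4<i<q$.

Let $\Pi$ be the graded vector space with basis the symbols $p_i$ of degree $4i$, for $i>q/4$. Let $\mathcal G$ be the free graded commutative algebra on
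\[ \bigoplus_{2\ell-2+r>0}H_*(\G^{2q}(\ell,r))\otimes_{\Sigma_r}\Pi^{\otimes r}, \]
graded by the degrees of the corresponding graph classes. Decorating legs by the vertical Pontryagin classes gives a ring map from $\mathcal G$ to the stable cohomology of $B\Diff_\partial(W_{g,1})$. We write $p_I=p_{i_1}\otimes\dots\otimes p_{i_r}$.

\begin{corollary}\label{cor:relations}
The kernel of this map is the ideal generated by
\begin{enumerate}
\item the elements $\gamma\otimes p_I$ with $\gamma$ of positive degree,
\item the elements $T_{\ell,r}\otimes p_I$ in which some index exceeds $q$, and
\item the differences $T_{\ell,r+1}\otimes p_I\otimes p_q-T_{\ell+2,r}\otimes p_I$.
\end{enumerate}
On the subalgebra generated by the graphs without legs, the kernel is generated by $\bigoplus_{\ell\geq2}H_{>0}(\Out(F_\ell))$. The last statement also holds for $B\Homeo_\partial(W_{g,1})$, in each degree for $g$ large enough.
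\end{corollary}

\begin{proof}
The elements (1) map to zero by Theorem~\ref{thm:main}(1). By Theorem~\ref{thm:main}(2), the element $T_{\ell,r}\otimes p_I$ maps to $\pi_!(e^\ell p_{i_1}\cdots p_{i_r})$. An oriented vector bundle of rank $2q$ has $p_q=e^2$, and $p_i=0$ for $i>q$. So the elements (2) and (3) map to zero.

The quotient of $\mathcal G$ by these relations is generated by the $T_{\ell,r}\otimes p_I$ with $q/4<i_1\leq\dots\leq i_r<q$. Since $2\ell-2+r>0$, the monomial $e^\ell p_{i_1}\cdots p_{i_r}$ has degree greater than $2q$. These generators therefore map to distinct polynomial generators of the stable cohomology, and there are no further relations.

The same argument applies to graphs without legs, where the surviving classes are the $\pi_!(e^\ell)$ with $\ell\geq2$. On $B\Homeo_\partial(W_{g,1})$, the classes of positive degree vanish by Theorem~\ref{thm:main}. The classes $\pi_!(e^\ell)$ are algebraically independent there in the stable range, because their pullbacks to $B\Diff_\partial(W_{g,1})$ are.
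\end{proof}

\end{document}
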